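\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator\supp{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathbb J_0}

\title[Variation of averages over tori]{Two-parameter variation of
averages over tori\\ via planar circular means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Lee, Zhang, and Zhao determined, up to endpoints, the
$L^p$--$L^q$ boundedness range of the local two-parameter $r$-variation
of averages over tori in $\R^3$. We give a short proof of their theorem.
The average over a torus is a composition of two planar circular means,
and we decompose frequencies between the two factors. This gives one
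list of bounds valid for all dyadic pieces, and the theorem follows by
checking eight exponent triples. The only deep input is the local
smoothing estimate for the wave equation in the plane. The argument also
recovers the sharp $L^p$ bounds for the one-parameter variation.
\end{abstract}

\maketitle

\section{Introduction}

A variational inequality strengthens a maximal inequality by bounding
the oscillation of a family of operators as well as its size. For
circular and spherical means, $L^p$ bounds of this kind were proved by
Jones--Seeger--Wright \cite{JSW} and $L^p$--$L^q$ bounds by
Beltran--Oberlin--Roncal--Seeger--Stovall \cite{BORSS}. Here we consider
a family with two parameters. For $0<s<t$, put
\begin{gather*}
\Phi_{t,s}(\theta,\phi):=\big((t+s\cos\theta)\cos\phi,\,
(t+s\cos\theta)\sin\phi,\,s\sin\theta\big),\\
\A f(x,t,s):=\int_{[0,2\pi)^2}f(x-\Phi_{t,s}(\theta,\phi))\,d\theta\,d\phi,
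\qquad x\in\R^3.
\end{gather*}
The maximal function of these averages over tori was studied by J.~Lee
and S.~Lee \cite{LL}. Recently, Lee--Lee--Zhang--Zhao \cite{LLZZ}
introduced a two-parameter variation of $\A f$ and found its boundedness
range up to endpoints. The purpose of this paper is to give a simpler
proof of their results, which are Theorems \ref{thm-Lp}--\ref{thm-main}
below.

\subsection{One- and two-parameter variation}
Let $1\le r\le\infty$. For a function $v$ on a compact interval,
$[v]_{r,1}$ is the supremum over partitions $\{t_j\}$ of
$\|(v(t_{j+1})-v(t_j))_j\|_{\ell^r}$. For a function $u$ on
$\J:=[1,2]\times[\frac18,\frac14]$, let $\{u\}_{r,2}$ be the supremum,
over partitions $\{t_j\}$ and $\{s_k\}$ of the two sides, of the
$\ell^r$ norm in $(j,k)$ of
\[
u(t_{j+1},s_{k+1})-u(t_j,s_{k+1})-u(t_{j+1},s_k)+u(t_j,s_k).
\]
Following \cite{LLZZ}, we set
\[
[u]_{r,2}:=\{u\}_{r,2}+[u(1,\cdot)]_{r,1}+[u(\cdot,\tfrac18)]_{r,1}
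+|u(1,\tfrac18)|.
\]
This norm dominates $\sup|u|$ and decreases as $r$ increases. With
$\A_1f(x,t):=\A f(x,t,t/8)$ for $t\in[1,2]$, the variation operators are
\[
V_r(\A f)(x):=[\A f(x,\cdot,\cdot)]_{r,2},\qquad
V_r(\A_1f)(x):=[\A_1f(x,\cdot)]_{r,1}.
\]
As usual, bounds for them are understood as a priori estimates for
Schwartz functions.

\subsection{\texorpdfstring{$L^p$}{Lp} bounds}
The two operators have different $L^p$ boundedness regions. Both are
trivially bounded when $p=r=\infty$.

\begin{thm}\label{thm-Lp}
The operator $V_r(\A)$ is bounded on $L^p(\R^3)$ if $p>2$ and
$\frac1r<\min\{\frac3p,\frac1p+\frac14,\frac12\}$. It is unbounded if
$p\le2$ or $\frac1r>\min\{\frac3p,\frac1p+\frac14,\frac12\}$.
\end{thm}

\begin{thm}\label{thm-one}
The operator $V_r(\A_1)$ is bounded on $L^p(\R^3)$ if $p>2$ and
$\frac1r<\min\{\frac3p,\frac12\}$. It is unbounded if $p\le2$ or
$\frac1r>\min\{\frac3p,\frac12\}$.
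\end{thm}

\subsection{\texorpdfstring{$L^p$--$L^q$}{Lp--Lq} bounds}
Let $\mathcal Q$ consist of the open quadrilateral with vertices
\[
P_1:=(0,0),\quad P_2:=(\tfrac37,\tfrac17),\quad
P_3:=(\tfrac5{11},\tfrac2{11}),\quad P_4:=(\tfrac12,\tfrac12),
\]
together with the segment $[P_1,P_4)$. Let $\mathcal T(r)$ be the set of
$(1/p,1/q)\in\mathcal Q$ for which $V_r(\A)$ is bounded from $L^p(\R^3)$
to $L^q(\R^3)$. Consider the following affine functions of
$(1/p,1/q,1/r)$:
\begin{gather*}
L_1:=\frac3q-\frac1r,\qquad
L_2:=-\frac3{2p}+\frac5{2q}-\frac1r+\frac12,\qquad
L_3:=-\frac2p+\frac1q-\frac1r+1,\\
L_4:=-\frac1{2p}+\frac5{2q}-\frac2r+\frac12,\qquad
L_5:=-\frac1p+\frac1q-\frac2r+1.
\end{gather*}
The main theorem of \cite{LLZZ} is the following.

\begin{thm}\label{thm-main}
For $1\le r\le\infty$,
\[
\mathcal Q\cap\bigcap_{j=1}^5\{L_j>0\}\ \subset\ \mathcal T(r)\ \subset\
\Big(\overline{\mathcal Q}\cap\bigcap_{j=1}^5\{L_j\ge0\}\Big)\setminus\{P_4\}.
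\]
\end{thm}

The restriction to $\mathcal Q$ in the definition of $\mathcal T(r)$
comes from \cite{LL}, where even the maximal function over $\J$ is shown
to be unbounded outside $\overline{\mathcal Q}\setminus\{P_4\}$. We do not
use this fact.

\subsection{Key ingredients of the proofs}
The proof in \cite{LLZZ} expands the Fourier transform of the torus
measure by stationary phase and studies the propagator with phase
$t|\bar\xi|+s|\xi|$. It combines the two-parameter local smoothing
estimates of \cite{LL}, which use decoupling, with square function
estimates for this propagator. Dyadic sums are then computed in four
frequency regimes and three exponent regions, and the boundary
variations are treated separately. We replace these steps as follows.

\subsubsection*{Factorization}
Take the horizontal circular mean of $f$ with center $\bar x$, and regard
it as a function of its radius and height. Then $\A f$ is a circular mean
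of this function of two variables (Lemma \ref{lem-factor}). We apply the
Littlewood--Paley decomposition to the intermediate function rather than
to $f$. The two factors can then be estimated independently, with no
error terms.

\subsubsection*{Interpolation before summation}
The bounds for a dyadic piece take the same form in all frequency regimes
once they are written in terms of two auxiliary scales $\kappa$ and
$\nu$. We interpolate the full variation norm, boundary terms included,
and show that each piece is essentially bounded at the eight upper
vertices of the region in Theorem \ref{thm-main}. A power gain at the
single point $p=q=r=4$ then makes the pieces summable.

\subsubsection*{Relation to earlier work}
A Fourier-side version of the factorization is used in
\cite[proof of Proposition~2.3]{LL} for the case $p=q=4$. Our point is
that its physical-space form gives all the required estimates. Planar
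mixed-norm estimates like Proposition \ref{prop-hor} appear in
\cite{BORSS}. The embedding in Lemma \ref{lem-embed} is a variant of
those in \cite{JSW,LLZZ}. The proof of Proposition \ref{prop-mer} uses
the familiar change of variables for Kato smoothing (see \cite{KPV}),
and, as in \cite{LLZZ}, it passes from $L^2$ to $L^\infty$ data by
localizing the kernel. The shells and plates in Section \ref{sec-nec}
are those of \cite{LLZZ}.

No result of \cite{LL,LLZZ} is assumed. Apart from textbook facts, we use
only the Stein--Tomas theorem for the circle and the planar local
smoothing theorem of Guth--Wang--Zhang \cite{GWZ}. Both are also used in
\cite{LLZZ}.

\subsection{Organization of the paper}
Section \ref{sec-pre} contains the embedding, the factorization, and the
cited estimates. In Section \ref{sec-planar} we estimate the two planar
factors, and in Section \ref{sec-int} we prove the sufficient parts of
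Theorems \ref{thm-Lp} and \ref{thm-main}. Section \ref{sec-one}, which is
not needed for those theorems, treats $\A_1$. The necessary conditions
are proved in Section \ref{sec-nec}.

\subsection{Notation}
We write $x=(\bar x,x_3)\in\R^2\times\R$ and
$e_\theta=(\cos\theta,\sin\theta)$. The letters $\lambda,h,\rho$ range
over $1,2,4,\dots$. Fix even functions $\beta_1\in C_c^\infty([-2,2])$
and $\beta_\lambda=\beta(\cdot/\lambda)$, $\lambda\ge2$, where $\beta$ is
smooth and supported in $\{\frac12\le|\tau|\le2\}$, such that
$\sum_\lambda\beta_\lambda^2=1$. Given $\lambda$ and $h$, we set
\[
\mu:=\max\{\lambda,h\},\qquad \kappa:=\min\{h,\mu/h\},\qquad
\nu:=\min\{\lambda,\mu/\lambda\}.
\]
At least one of $\kappa,\nu$ equals $1$, and
\begin{equation}\label{scales}
1\le\kappa\nu=\max\{\kappa,\nu\}\le\mu^{1/2},\qquad \lambda\nu\le\mu.
\end{equation}
We write $A\lessapprox B$ if $A\le C_\epsilon\mu^\epsilon B$ for every
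$\epsilon>0$, with $C_\epsilon$ independent of $\lambda$ and $h$. The
indices $a,b$ take the values $0$ and $1$.

\section{Two-parameter variation and analytic preliminaries}\label{sec-pre}

\subsection{An embedding lemma}
For a partition $\pi=\{t_0<\dots<t_n\}$ of an interval, let
\[
\Delta_\pi v:=\big(v(t_0),\,v(t_1)-v(t_0),\dots,v(t_n)-v(t_{n-1})\big).
\]
For a pair $\Pi=(\pi,\pi')$ of partitions of the sides of $\J$, let
$\Delta_\Pi u$ be the array obtained by applying $\Delta_\pi$ in $t$ and
$\Delta_{\pi'}$ in $s$. Its entries are $u(1,\frac18)$, the increments
along the two sides through $(1,\frac18)$, and the rectangular
increments. Hence
\begin{equation}\label{array}
\sup_\Pi\|\Delta_\Pi u\|_{\ell^r}\le[u]_{r,2}
\le4\sup_\Pi\|\Delta_\Pi u\|_{\ell^r}.
\end{equation}

\begin{lem}\label{lem-embed}
Let $1\le r\le\infty$. If $v$ is smooth on a fixed compact interval and
$u$ is smooth on $\J$, then
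\begin{align}
\sup|v|+\sup_\pi\|\Delta_\pi v\|_{\ell^r}
&\lesssim\lambda^{1/r}\big(\|v\|_{r}+\lambda^{-1}\|v'\|_{r}\big),
\label{embed1}\\
[u]_{r,2}&\lesssim(\lambda\mu)^{1/r}\sum_{a,b}
\lambda^{-a}\mu^{-b}\|\partial_t^a\partial_s^bu\|_{L^r(\J)}.
\label{embed2}
\end{align}
\end{lem}

\begin{proof}
Cut the interval into $\lambda$ disjoint intervals $J$ of equal length.
The number $m_J:=|J|^{-1}\int_J|v|+\int_J|v'|$ bounds both $\sup_J|v|$
and the total variation of $v$ on $J$. Thus the increments with both
endpoints in $J$ have total size at most $m_J$. Any other increment is at
most $m_J+m_{J'}$, where $J\ne J'$ contain its endpoints, and each $J$
occurs at most twice in this way. So the left side of \eqref{embed1} is
$\lesssim\|(m_J)_J\|_{\ell^r}$, and H\"older's inequality gives
\eqref{embed1}.

Applying \eqref{embed1} in $s$, with $\mu$ in place of $\lambda$, to each
entry of $\Delta_\pi u(\cdot,s)$ yields
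\[
\|\Delta_\Pi u\|_{\ell^r}\lesssim\mu^{1/r}\sum_b\mu^{-b}
\big\|\,\|\Delta_\pi\partial_s^bu(\cdot,s)\|_{\ell^r}\big\|_{L^r_s}.
\]
Now \eqref{embed1} in $t$ and \eqref{array} give \eqref{embed2}.
\end{proof}

\subsection{Factorization of the averages}
For $g$ on $\R^2$, define
\[
\C g(y,s):=\int_0^{2\pi}g(y-se_\theta)\,d\theta.
\]
Fix $\chi\in C_c^\infty((\frac12,3))$ equal to $1$ on $[\frac34,\frac94]$,
and put $\mathcal Hg(y,t):=\chi(t)\C g(y,t)$. For $f$ on $\R^3$ and
$\bar x\in\R^2$, we define a function on the plane by
\[
F_{\bar x}(t,z):=\mathcal H[f(\cdot,z)](\bar x,t).
\]

\begin{lem}\label{lem-factor}
For $(t,s)\in\J$, we have $\A f(x,t,s)=\C F_{\bar x}((t,x_3),s)$.
\end{lem}

\begin{proof}
Integrate first in $\phi$. Since $t+s\cos\theta\in[\frac34,\frac94]$,
\[
\A f(x,t,s)=\int_0^{2\pi}F_{\bar x}(t+s\cos\theta,\,x_3-s\sin\theta)\,d\theta.
\]
It remains to replace $\theta$ by $\pi-\theta$.
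\end{proof}

\subsection{Estimates for the planar wave propagator}
Let $\W_\pm g(y,s):=e^{\pm is|D|}g(y)$, $y\in\R^2$, and let
$I\subset(0,\infty)$ be a compact interval. Suppose that $\rho\ge2$ and
that $\widehat g$ is supported in
$\mathbb A_\rho:=\{\rho/2\le|\eta|\le4\rho\}$. The local smoothing theorem
\cite[Theorem~1.2]{GWZ} gives, after rescaling $I$,
\begin{equation}\label{GWZ}
\|\W_\pm g\|_{L^4(\R^2\times I)}\lesssim_\epsilon\rho^\epsilon\|g\|_4,
\qquad\epsilon>0.
\end{equation}
The Stein--Tomas theorem \cite[Chapter~IX]{Stein} states that
$\|\widehat{\varphi\,d\omega}\|_{L^6(\R^2)}\lesssim\|\varphi\|_{L^2(\mathbb S^1)}$,
where $d\omega$ is arc length. It implies
\begin{equation}\label{ST}
\|\W_\pm g\|_{L^6(\R^2;L^2(\R))}\lesssim\rho^{1/6}\|g\|_2,\qquad
\|\W_\pm g\|_{L^6(\R^3)}\lesssim\rho^{1/2}\|g\|_2.
\end{equation}
Indeed, by polar coordinates, Plancherel's theorem in $s$, and
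Minkowski's inequality, the square of the first norm is at most a
constant times
\[
\int_0^\infty\tau^2\Big\|\int_{\mathbb S^1}e^{i\tau y\cdot\omega}
\widehat g(\tau\omega)\,d\omega\Big\|_{L^6_y}^2d\tau
\lesssim\int_0^\infty\tau^{4/3}\|\widehat g(\tau\cdot)\|_{L^2(\mathbb S^1)}^2d\tau
\lesssim\rho^{1/3}\|g\|_2^2.
\]
The second bound follows from the first by Bernstein's inequality in $s$.

The next standard lemma transfers such estimates to $\C$.

\begin{lem}\label{lem-transfer}
Let $\|u\|_*$ be a mixed Lebesgue norm of a function $u$ on
$\R^2\times I$, or of its restriction to a subset, and let
$\Omega\subset\mathbb A_\rho$. If $\|\W_\pm g\|_*\le B\|g\|_p$ whenever
$\supp\widehat g\subset\Omega$, then for the same functions $g$,
\[
\|\partial_s^b\C g\|_*\lesssim\rho^{b-1/2}B\|g\|_p.
\]
\end{lem}

\begin{proof}
The multiplier of $\C$ is $2\pi J_0(s|\eta|)$. By the asymptotics of the
Bessel function \cite[Chapter~VIII]{Stein},
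\[
\partial_s^b\C g(\cdot,s)=\rho^{b-1/2}\sum_\pm e^{\pm is|D|}m_\pm(s,D/\rho)g,
\]
where $m_\pm(s,\cdot)$ and $\partial_sm_\pm(s,\cdot)$ lie in a fixed
bounded subset of $C_c^\infty(\R^2)$ for $s\in I$. Fix $s_0\in I$. The
fundamental theorem of calculus bounds the absolute value of each summand
pointwise by
\[
|\W_\pm[m_\pm(s_0,D/\rho)g]|
+\int_I|\W_\pm[\partial_\sigma m_\pm(\sigma,D/\rho)g]|\,d\sigma.
\]
The multipliers in brackets are uniformly bounded on $L^p$ and do not
enlarge Fourier supports, so Minkowski's inequality completes the proof.
\end{proof}

\section{Mixed-norm estimates in the plane}\label{sec-planar}

\subsection{The horizontal mean}
We measure the regularity of $\mathcal Hg$ in the radial variable. Put
$\gamma(q):=\min\{1/2,\,2/q\}$.

\begin{prop}\label{prop-hor}
Let $(p,q)$ be one of $(2,2)$, $(2,6)$, $(2,\infty)$, $(4,4)$, $(6,6)$,
$(\infty,\infty)$. For every $\epsilon>0$,
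\[
\|\beta_\lambda(D_t)\mathcal Hg\|_{L^q_y(\R^2;L^p_t(\R))}
\lesssim\lambda^{-\gamma(q)+\epsilon}\|g\|_p.
\]
\end{prop}

\begin{proof}
H\"older's inequality and polar coordinates give
$\|\mathcal Hg(y,\cdot)\|_p\lesssim\|g\|_p$ for every $y$. This settles
the cases $q=\infty$. The case $(6,6)$ follows by interpolation from
$(4,4)$ and $(\infty,\infty)$.

In the other three cases let $0<\epsilon<\gamma(q)$, and write
$g=\sum_\rho g_\rho$ with $g_\rho=\beta_\rho(|D|)^2g$. Lemma
\ref{lem-transfer}, applied with Plancherel's theorem, \eqref{ST}, or
\eqref{GWZ}, gives
\[
\|\partial_t^b\mathcal Hg_\rho\|_{L^q_yL^p_t}
\lesssim\rho^{b-\gamma(q)+\epsilon}\|g\|_p.
\]
For $\rho=1$ this is Young's inequality. We have
$\|\beta_\lambda(D)v\|_p\lesssim\|v\|_p$, and also
$\|\beta_\lambda(D)v\|_p\lesssim\lambda^{-1}\|v'\|_p$ if $\lambda\ge2$.
Hence the norm in the proposition is at most a constant times
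\[
\sum_\rho\min\{1,\rho/\lambda\}\,\rho^{-\gamma(q)+\epsilon}\|g\|_p
\lesssim\lambda^{-\gamma(q)+\epsilon}\|g\|_p.\qedhere
\]
\end{proof}

\subsection{The mean in the meridian plane}
Fix $\lambda,h$, and let $\psi(\eta):=\beta_\lambda(\eta_1)\beta_h(\eta_2)$.
For a function $G(t,z)$ on $\R^2$, define
\[
T_bG(t,z,s):=\mu^{-b}\partial_s^b\,\C[\psi(D)G]((t,z),s).
\]
Let $B(p,q,r)$ be the larger of the norms of $T_0$ and $T_1$ from
$L^p(\R^2)$ to $L^q_z(\R;L^r_{t,s}(\J))$.

\begin{prop}\label{prop-mer}
The following bounds hold.
\begin{enumerate}
\item[(a)] $B(4,4,2)\lesssim B(4,4,4)\lessapprox\mu^{-1/2}$ and
$B(2,6,6)\lesssim1$.
\item[(b)] $B(2,q,2)\lesssim\mu^{-1/2}\kappa^{1/2-1/q}$ for $2\le q\le\infty$.
\item[(c)] $B(\infty,\infty,\infty)\lessapprox(\kappa\nu)^{-1}$ and
$B(\infty,\infty,2)\lessapprox\mu^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\mu=1$, then $T_b$ is convolution with a kernel that decays rapidly,
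uniformly in $s$, and all the bounds are immediate. So let $\mu\ge2$.
Then $\supp\psi\subset\mathbb A_\mu$.

(a) This follows from H\"older's inequality, \eqref{GWZ}, the second
bound in \eqref{ST}, and Lemma \ref{lem-transfer}.

(b) By H\"older's inequality in $z$ it suffices to treat $q=2$ and
$q=\infty$. The first case follows from Plancherel's theorem and Lemma
\ref{lem-transfer}. For the second, by the same lemma, we need to show
\[
\sup_z\Big\|\int e^{i(t\eta_1+z\eta_2\pm s|\eta|)}\widehat g(\eta)\,d\eta
\Big\|_{L^2_{t,s}(\J)}\lesssim\kappa^{1/2}\|g\|_2
\quad\text{if }\supp\widehat g\subset\supp\psi.
\]
Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in
$\eta_2$ give this with the constant $h^{1/2}$, which suffices if $h=1$.
If $h\ge2$, then on each half $\pm\eta_2>0$ of $\supp\psi$ the map
$\eta\mapsto(\eta_1,|\eta|)$ is injective with Jacobian
$|\eta_2|/|\eta|\approx h/\mu$. Changing variables and applying
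Plancherel's theorem in $(t,s)$ gives the constant $(\mu/h)^{1/2}$. The
smaller of the two constants is $\kappa^{1/2}$.

(c) Write $T_bG(\cdot,\cdot,s)=K_s*G$. Fix $\epsilon>0$ and let
\[
R:=\{y\in\R^2:|y_1|\le\mu^\epsilon/\nu,\ |y_2|\le\mu^\epsilon/\kappa\}.
\]
We first show that $K_s$ is concentrated on $R$. On $\supp\psi$ we have
\[
\big|\partial^\alpha|\eta|\big|\lesssim\nu^{-\alpha_1}\kappa^{-\alpha_2},
\qquad|\alpha|\ge1.
\]
For $|\alpha|=1$ this holds because $\lambda/\mu\le1/\nu$ and
$h/\mu\le1/\kappa$. For $|\alpha|\ge2$ it holds because
$\mu^{1-|\alpha|}\le\mu^{-|\alpha|/2}$ and $\kappa,\nu\le\mu^{1/2}$. Now
\[
\widehat{K_s}(\eta)=2\pi(|\eta|/\mu)^bJ_0^{(b)}(s|\eta|)\psi(\eta),
\]
every derivative of $J_0$ is bounded, $\lambda\ge\nu$, and $h\ge\kappa$.
So the chain rule gives
$|\partial^\alpha\widehat{K_s}|\lesssim\nu^{-\alpha_1}\kappa^{-\alpha_2}$
for all $\alpha$. Integration by parts yields
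$|K_s(y)|\lesssim_M\mu^2(1+\nu|y_1|+\kappa|y_2|)^{-M}$ for every $M$,
whence
\begin{equation}\label{tail}
\int_{R^c}|K_s|\lesssim\mu^{-1}.
\end{equation}

Next, the definition of $\C$ gives
\[
|K_s(y)|\lesssim_M\int_0^{2\pi}w(y-se_\theta)\,d\theta,\qquad
w(y):=\lambda h(1+\lambda|y_1|+h|y_2|)^{-M}.
\]
For large $M$ we have $\int w\lesssim1$ and $\int_{R^c}w\lesssim\mu^{-1}$.
If $y\in R$ and $se_\theta\notin2R$, then $y-se_\theta\notin R$.
Therefore, by \eqref{scales},
\[
\int_R|K_s|\lesssim|\{\theta:se_\theta\in2R\}|+\mu^{-1}
\lesssim\mu^\epsilon(\kappa\nu)^{-1}.
\]
Together with \eqref{tail}, this proves the first bound in (c).

For the second bound let $\|G\|_\infty\le1$, and fix $z$. Split
$G=G'+G''$, where $G'$ is the restriction of $G$ to
\[
\{(t',z'):|t'|\le3\mu^\epsilon,\ |z'-z|\le\mu^\epsilon/\kappa\}.
\]
By \eqref{tail}, $|T_bG''(t,z,s)|\lesssim\mu^{-1}$ for $(t,s)\in\J$. Since
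$\|G'\|_2\lesssim\mu^\epsilon\kappa^{-1/2}$, part (b) with $q=\infty$ gives
$\|T_bG'(\cdot,z,\cdot)\|_{L^2(\J)}\lesssim\mu^{-1/2+\epsilon}$.
\end{proof}

\section{Interpolation and dyadic summation}\label{sec-int}

\subsection{Bounds for a dyadic piece}
Define
\[
\A_{\lambda,h}f(x,t,s):=\C[\psi(D)^2F_{\bar x}]((t,x_3),s).
\]
If $f\in L^p$, then $F_{\bar x}\in L^p(\R^2)$ for every $\bar x$, so this
is a smooth function of $(t,s)$. If $f$ is a Schwartz function, so is
$F_{\bar x}$, and Lemma \ref{lem-factor} gives
$\A f=\sum_{\lambda,h}\A_{\lambda,h}f$ pointwise. Hence
\begin{equation}\label{sum}
V_r(\A f)(x)\le\sum_{\lambda,h}[\A_{\lambda,h}f(x,\cdot,\cdot)]_{r,2}.
\end{equation}
For $X=(1/p,1/q,1/r)$, let $N(X)$ be the $L^p\to L^q$ norm of
$f\mapsto[\A_{\lambda,h}f]_{r,2}$. It is nondecreasing in $1/r$.

\begin{lem}\label{lem-convex}
For $0<\vartheta<1$,
$N((1-\vartheta)X+\vartheta X')\le4N(X)^{1-\vartheta}N(X')^\vartheta$.
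\end{lem}

\begin{proof}
By continuity in $(t,s)$, it suffices to use rational partitions in
\eqref{array}. By monotone convergence, we may restrict to finitely many
of them. Choose a maximizing one, $\Pi(x)$, measurably in $x$. With this
choice frozen, $f\mapsto\Delta_{\Pi(x)}\A_{\lambda,h}f(x,\cdot,\cdot)$ is
linear; we pad the arrays with zeros to a common size. For every triple
$(p,q,r)$, its norm from $L^p$ to $L^q(\ell^r)$ is at most
$N(1/p,1/q,1/r)$. Now apply the Riesz--Thorin theorem for mixed norms
\cite{BP}.
\end{proof}

\begin{prop}\label{prop-table}
At each of the following points $X$, we have $N(X)\lessapprox n(X)$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c||l|c}
X&n(X)&X&n(X)\\ \hline
X_0:=(0,0,0)&(\kappa\nu)^{-1}&Z_1:=(0,0,\frac12)&\lambda^{1/2}\\
X_2:=(\frac14,\frac14,\frac12)&1&Z_2:=(\frac12,0,\frac12)&(\lambda\kappa)^{1/2}\\
X_3:=(\frac12,\frac12,\frac12)&1&Z_3:=(\frac12,\frac16,\frac12)&\lambda^{1/6}\kappa^{1/3}\\
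Y:=(\frac14,\frac14,\frac14)&(\lambda\mu)^{-1/4}&Z_4:=(\frac12,\frac16,\frac16)&\nu^{1/6}
\end{array}
\]
\end{prop}

\begin{proof}
Let $(p,q)$ be as in Proposition \ref{prop-hor}, and fix $\bar x$. Then
\[
\lambda^{-a}\mu^{-b}\partial_t^a\partial_s^b\A_{\lambda,h}f(x,t,s)
=T_bG_a(t,x_3,s),\qquad G_a:=\lambda^{-a}\partial_t^a\psi(D)F_{\bar x},
\]
and $\|G_a\|_p\lesssim\|\beta_\lambda(D_t)F_{\bar x}\|_p$ by Bernstein's
inequality. So \eqref{embed2} gives
\[
\big\|[\A_{\lambda,h}f(\bar x,x_3,\cdot,\cdot)]_{r,2}\big\|_{L^q_{x_3}}
\lesssim(\lambda\mu)^{1/r}B(p,q,r)\,\|\beta_\lambda(D_t)F_{\bar x}\|_{L^p_{t,z}}.
\]
We take the $L^q$ norm in $\bar x$. Since $p\le q$, Minkowski's inequality
and Proposition \ref{prop-hor}, applied to $f(\cdot,z)$ for each $z$, give
\[
\|\beta_\lambda(D_t)F_{\bar x}\|_{L^q_{\bar x}L^p_{t,z}}
\le\|\beta_\lambda(D_t)F_{\bar x}\|_{L^p_zL^q_{\bar x}L^p_t}
\lessapprox\lambda^{-\gamma(q)}\|f\|_p.
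\]
Consequently,
\begin{equation}\label{product}
N(1/p,1/q,1/r)\lessapprox(\lambda\mu)^{1/r}\lambda^{-\gamma(q)}B(p,q,r).
\end{equation}
Inserting Proposition \ref{prop-mer} gives every entry except the last,
where it gives $N(Z_4)\lessapprox(\mu/\lambda)^{1/6}$. This is the
required bound if $\nu=\mu/\lambda$. Otherwise $\nu=\lambda$ and $\mu=h$,
so $\kappa=1$, and monotonicity gives
$N(Z_4)\le N(Z_3)\lessapprox\nu^{1/6}$.
\end{proof}

\subsection{The vertices}
Lemma \ref{lem-convex} and Proposition \ref{prop-table} yield the
following bounds at five more points:
\begin{align*}
X_1&:=(\tfrac18,\tfrac18,\tfrac38)=\tfrac12(Y+Z_1),
&N(X_1)^2&\lessapprox(\lambda/\mu)^{1/4},\\
X_4&:=(\tfrac5{11},\tfrac2{11},\tfrac3{11})=\tfrac1{11}(2Y+3Z_3+6Z_4),
&N(X_4)^{11}&\lessapprox\kappa\nu\mu^{-1/2},\\
X_5&:=(\tfrac37,\tfrac17,\tfrac3{14})=\tfrac1{14}(2Y+X_0+2Z_2+9Z_4),
&N(X_5)^{14}&\lessapprox(\lambda\nu/\mu)^{1/2},\\
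X_6&:=(\tfrac3{10},\tfrac1{10},\tfrac3{10})=\tfrac15(2Y+X_0+2Z_2),
&N(X_6)^5&\lessapprox(\lambda/\mu)^{1/2}\nu^{-1},\\
X_7&:=(\tfrac25,\tfrac15,\tfrac25)=\tfrac15(2Y+3Z_3),
&N(X_7)^5&\lessapprox\kappa\mu^{-1/2}.
\end{align*}
By \eqref{scales}, each right side is at most $1$. Thus
\begin{equation}\label{vertices}
N(X_i)\lessapprox1,\qquad 0\le i\le7.
\end{equation}

\begin{prop}\label{prop-closed}
Let $X=(1/p,1/q,1/r)$, with $(1/p,1/q)\in\overline{\mathcal Q}$ and
$1\le r\le\infty$. If $L_j(X)\ge0$ for all $j$, then $N(X)\lessapprox1$.
\end{prop}

\begin{proof}
The projections of $X_0,\dots,X_6$ to the $(1/p,1/q)$-plane lie in cyclic
order on the boundary of the convex quadrilateral
$\overline{\mathcal Q}$, and they include its four vertices. Hence
$\overline{\mathcal Q}$ is covered by the projections of the triangle
$X_0X_1X_6$ and of the six triangles joining $X_7$ to the sides of the
cycle $X_1X_2\cdots X_6X_1$. Substitution shows that each of these
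triangles lies in one of the planes $L_j=0$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
L_1=0&L_2=0&L_3=0&L_4=0&L_5=0\\ \hline
X_0X_1X_6&X_7X_4X_5&X_7X_3X_4&X_7X_6X_1&X_7X_2X_3\\
&X_7X_5X_6&&X_7X_1X_2&
\end{array}
\]
So there is a convex combination $X^*=(1/p,1/q,1/r^*)$ of the $X_i$ with
$L_j(X^*)=0$ for some $j$. Since $L_j(X)\ge0$ and $L_j$ is strictly
decreasing in $1/r$, we have $1/r\le1/r^*$. Monotonicity, Lemma
\ref{lem-convex}, and \eqref{vertices} give $N(X)\le N(X^*)\lessapprox1$.
\end{proof}

\subsection{Frequency summation}
\begin{proof}[Proof of the sufficient parts of Theorems \ref{thm-Lp} and
\ref{thm-main}]
Let $X=(1/p,1/q,1/r)$ satisfy $(1/p,1/q)\in\mathcal Q$ and $L_j(X)>0$ for
all $j$. By monotonicity we may assume $r<\infty$. As $L_1(X)>0$ excludes
$P_1$, the point $(1/p,1/q)$ is either interior to $\mathcal Q$ or in the
open segment $(P_1,P_4)$. The projection of $Y$ lies on that segment.
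Hence, for small $\vartheta>0$, we can write
$X=(1-\vartheta)X'+\vartheta Y$ with $X'$ as in Proposition
\ref{prop-closed}. It follows that
\[
N(X)\le4N(X')^{1-\vartheta}N(Y)^\vartheta\lessapprox\mu^{-\vartheta/4}.
\]
This is summable over dyadic $\lambda$ and $h$, so \eqref{sum} proves the
first inclusion in Theorem \ref{thm-main}.

When $q=p>2$, the conditions $L_1,L_4,L_5>0$ read
$\frac1r<\min\{\frac3p,\frac1p+\frac14,\frac12\}$, and they imply
$L_2,L_3>0$. This gives the sufficient part of Theorem \ref{thm-Lp}.
\end{proof}

\section{One-parameter variational inequalities}\label{sec-one}

\begin{proof}[Proof of the sufficient part of Theorem \ref{thm-one}]
Write $u^\flat(t):=u(t,t/8)$. Let $B^\flat(p,r)$ be the larger of the norms
of $G\mapsto(T_bG)^\flat$, $b=0,1$, from $L^p(\R^2)$ to
$L^p_z(\R;L^r_t([1,2]))$. Let $N^\flat(1/p,1/r)$ be the $L^p$ operator norm
of $f\mapsto[(\A_{\lambda,h}f)^\flat]_{r,1}$. The proof of \eqref{product},
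with \eqref{embed1} at scale $\mu$ in place of \eqref{embed2}, gives
\begin{equation}\label{product1}
N^\flat(1/p,1/r)\lessapprox\mu^{1/r}\lambda^{-\gamma(p)}B^\flat(p,r),
\qquad p\in\{2,4,6,\infty\}.
\end{equation}

Since $|u^\flat(8s)|\le\sup_t|u(t,s)|$, \eqref{embed1} also gives
\[
\|u^\flat\|_r\lesssim\lambda^{1/r}\big(\|u\|_{L^r(\J)}
+\lambda^{-1}\|\partial_tu\|_{L^r(\J)}\big).
\]
Moreover, $\lambda^{-1}\partial_tT_bG=T_b\widetilde G$ with
$\|\widetilde G\|_p\lesssim\|G\|_p$, by Bernstein's inequality. Thus
$B^\flat(p,r)\lesssim\lambda^{1/r}B(p,p,r)$, and Proposition
\ref{prop-mer} yields
\[
B^\flat(\infty,\infty)\lessapprox1,\quad
B^\flat(\infty,2)\lessapprox\lambda^{1/2}\mu^{-1/2},\quad
B^\flat(4,4)\lessapprox\lambda^{1/4}\mu^{-1/2}.
\]
The maps $\eta\mapsto(\eta_1\pm|\eta|/8,\eta_2)$ are bijections with
Jacobian $\approx1$. By Plancherel's theorem, the $L^2_{t,z}$ norm of
$\W_\pm g((t,z),t/8)$ is therefore $\lesssim\|g\|_2$, and Lemma
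\ref{lem-transfer} gives $B^\flat(2,2)\lesssim\mu^{-1/2}$. Interpolating
with the bound for $B^\flat(\infty,2)$, we get
$B^\flat(6,2)\lessapprox\lambda^{1/3}\mu^{-1/2}$.

By \eqref{product1}, $N^\flat\lessapprox1$ at $(0,0)$, $(\frac16,\frac12)$,
and $(\frac12,\frac12)$, while
$N^\flat(\frac14,\frac14)\lessapprox\mu^{-1/4}$. The proof of Lemma
\ref{lem-convex} applies to $N^\flat$. Together with monotonicity in $r$,
it gives $N^\flat\lessapprox1$ whenever $p\ge2$ and
$\frac1r\le\min\{\frac3p,\frac12\}$. When these inequalities are strict,
interpolation with $(\frac14,\frac14)$ gives a negative power of $\mu$, and
we sum as in Section \ref{sec-int}.
\end{proof}

\section{Necessary conditions}\label{sec-nec}

Throughout this section, $c>0$ is a sufficiently small constant.

\subsection{Necessary conditions for \texorpdfstring{$V_r(\A)$}{Vr(A)}}

\begin{prop}\label{prop-nec}
If $V_r(\A)$ is bounded from $L^p$ to $L^q$, then $L_j\ge0$ for
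$1\le j\le5$.
\end{prop}

\begin{proof}
We begin with $L_1$. Let $\varrho(y):=((|\bar y|-1)^2+y_3^2)^{1/2}$ and
$f:=\chi_0(\varrho)e^{i\lambda\varrho}$, where
$\chi_0\in C_c^\infty((0,\frac12))$ equals $1$ on $[\frac18,\frac14]$. Then
$\|f\|_p\lesssim1$ and $\A f(0,1,s)=4\pi^2e^{i\lambda s}$. As
$|\nabla f|\lesssim\lambda$, we have $|\A f(x,1,s)-\A f(0,1,s)|\le1$ for
$|x|\le c/\lambda$. Sampling $s$ at steps of length $\pi/\lambda$ gives
$[\A f(x,1,\cdot)]_{r,1}\gtrsim\lambda^{1/r}$ for these $x$. Hence
$\lambda^{1/r-3/q}\lesssim1$ for large $\lambda$, that is, $L_1\ge0$.

The other four conditions come from one construction. Let $n$ be a large
integer, $\delta:=1/(32n)$, and $d:=c\delta^{1/2}$. Let $E$ be either
$\{n\}$ or the set of even integers in $[1,n]$. Choose
$\zeta\in C_c^\infty((-\frac12,\frac12))$ with $0\le\zeta\le1$ and
$\zeta=1$ on $[-\frac14,\frac14]$, and put
\[
g(\tau):=\sum_{\ell\in E}\zeta\big((\tau-\tfrac98)/\delta-\ell\big).
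\]
For $0\le j,k\le n$ let $s_k:=\frac18+k\delta$. We consider two choices of
a function $f$, a set $U$, points $t_j$, and a number $m$.

\smallskip
\noindent\emph{Shells.} Here $t_j:=1+j\delta$, $m:=\delta^{1/2}$, and
\[
f(y):=g(|\bar y|)\zeta(y_3/d),\qquad
U:=\{|\bar x|\le\delta/8,\ |x_3|\le d/8\}.
\]
\emph{Plates.} Here $t_j:=1+x_1+j\delta$, $m:=\delta$, and
\[
f(y):=g(-y_1)\zeta(y_2/d)\zeta(y_3/d),\qquad
U:=\{0\le x_1\le\tfrac1{32},\ |x_2|,|x_3|\le d/8\}.
\]
We claim that in both cases
\begin{equation}\label{pattern}
\A f(x,t_j,s_k)\approx m\,\mathbf 1_E(j+k),\qquad x\in U.
\end{equation}

Suppose that $y=x-\Phi_{t_j,s_k}(\theta,\phi)\in\supp f$. The factors
$\zeta$ force $|\sin\theta|\lesssim d$, and for plates also
$|\sin\phi|\lesssim d$. Since $g$ is supported in $[\frac98,\infty)$ and
$t_j\le\frac{17}{16}$, we must have $\cos\theta>0$, and for plates also
$\cos\phi>0$. Thus, modulo $2\pi$, $\theta=O(d)$, and for plates
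$\phi=O(d)$. For all such angles, the argument of $g$ differs from
$\frac98+(j+k)\delta$ by at most $\delta/8+O(d^2)\le\delta/4$, so the
factor $g$ equals $\mathbf 1_E(j+k)$. Conversely, the factors $\zeta$ equal
$1$ if $|\theta|\le d/16$ and, for plates, $|\phi|\le d/16$. This proves
\eqref{pattern}.

If $j+k+1\in E$, then $j+k$ and $j+k+2$ are not in $E$. By
\eqref{pattern}, the increment over $[t_j,t_{j+1}]\times[s_k,s_{k+1}]$ then
has size $\approx m$. There are $\approx\#E/\delta$ such pairs $(j,k)$, so
boundedness implies
\[
m\,(\#E/\delta)^{1/r}|U|^{1/q}\lesssim\|f\|_p.
\]
For shells and plates, respectively, this reads
\[
\delta^{\frac12+\frac5{2q}}(\#E/\delta)^{\frac1r}
\lesssim(\#E\,\delta^{\frac32})^{\frac1p},\qquad
\delta^{1+\frac1q}(\#E/\delta)^{\frac1r}\lesssim(\#E\,\delta^2)^{\frac1p}.
\]
Let $\delta\to0$. The choice $\#E=1$ gives $L_2\ge0$ and $L_3\ge0$, and the
choice $\#E\approx\delta^{-1}$ gives $L_4\ge0$ and $L_5\ge0$.
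\end{proof}

Since $\mathcal T(r)\subset\mathcal Q\subset\overline{\mathcal Q}\setminus\{P_4\}$
by definition, the proof of Theorem \ref{thm-main} is complete.

\subsection{Additional necessary conditions on \texorpdfstring{$L^p$}{Lp}}
Both operators require $p>2$, as a Stein-type example shows (compare
\cite[Section~1]{LL}). Let $f(y):=|y_3|^{-1/2}|\log|y_3||^{-1}$ on
$\{|\bar y|<4,\ 0<|y_3|<\frac12\}$ and $f:=0$ elsewhere. Then $f\in L^p$
for $p\le2$. If $|\bar x|\le1$ and $x_3\in[\frac18,\frac14]$, the integral
$\A_1f(x,8x_3)$ diverges at $\theta=\pi/2$. Approximating $f$ from below by
test functions, we see that $\sup_t|\A_1f(\cdot,t)|$ is not bounded on
$L^p$. This maximal function is dominated both by $V_r(\A f)$ and by
$V_r(\A_1f)+|\A_1f(\cdot,1)|$, and the last term is bounded on $L^p$. So
neither variation operator is bounded for $p\le2$. Together with
$L_1,L_4,L_5\ge0$ at $q=p$, this completes the proof of Theorem
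\ref{thm-Lp}.

It remains to show that $V_r(\A_1)$ requires $r\ge2$ and $1/r\le3/p$. First
let $f(y):=e^{i\lambda y_3}\chi_1(y)$, where $\chi_1\in C_c^\infty$ equals
$1$ for $|y|\le4$. For $|x|\le1$,
\[
\A_1f(x,t)=4\pi^2e^{i\lambda x_3}J_0(\lambda t/8).
\]
Since $J_0(\tau)=(\pi\tau/2)^{-1/2}\cos(\tau-\pi/4)+O(\tau^{-3/2})$, the
$r$-variation is $\gtrsim\lambda^{1/r-1/2}$. Hence $r\ge2$.

Next, on $\Omega:=\{\frac{17}{16}<|\bar y|<2,\ |y_3|<\frac1{16}\}$, the
equation $(|\bar y|-t)^2+y_3^2=t^2/64$ has two distinct real roots $t$,
whose mean exceeds $|\bar y|$. The smaller root $\varrho_1(y)$ is smooth.
If $t\in[1,\frac{17}{16}]$ and $y\in\Omega$ lies on the torus with radii
$(t,t/8)$, then $t<|\bar y|$, so $\varrho_1(y)=t$. Let
$f:=\chi_2e^{i\lambda\varrho_1}$, where $0\le\chi_2\in C_c^\infty(\Omega)$
equals $1$ near $\{\frac98\le|\bar y|\le\frac54,\ y_3=0\}$. Then
\[
\A_1f(0,t)=e^{i\lambda t}\A_1\chi_2(0,t),\qquad
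\A_1\chi_2(0,t)\gtrsim1,\qquad t\in[1,\tfrac{17}{16}].
\]
As in the proof of $L_1\ge0$, it follows that
$V_r(\A_1f)(x)\gtrsim\lambda^{1/r}$ for $|x|\le c/\lambda$. Therefore
$1/r\le3/p$, which completes the proof of Theorem \ref{thm-one}.

\begin{thebibliography}{9}

\bibitem{BORSS}
D.~Beltran, R.~Oberlin, L.~Roncal, A.~Seeger, and B.~Stovall,
\emph{Variation bounds for spherical averages},
Math. Ann. \textbf{382} (2022), 459--512.

\bibitem{BP}
A.~Benedek and R.~Panzone,
\emph{The space $L^p$, with mixed norm},
Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{GWZ}
L.~Guth, H.~Wang, and R.~Zhang,
\emph{A sharp square function estimate for the cone in $\R^3$},
Ann. of Math. (2) \textbf{192} (2020), 551--581.

\bibitem{JSW}
R.~L. Jones, A.~Seeger, and J.~Wright,
\emph{Strong variational and jump inequalities in harmonic analysis},
Trans. Amer. Math. Soc. \textbf{360} (2008), 6711--6742.

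\bibitem{KPV}
C.~E. Kenig, G.~Ponce, and L.~Vega,
\emph{Oscillatory integrals and regularity of dispersive equations},
Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{LL}
J.~Lee and S.~Lee,
\emph{$L^p$ maximal bound and Sobolev regularity of two-parameter averages
over tori}, arXiv:2210.13377.

\bibitem{LLZZ}
J.~Lee, S.~Lee, F.~Zhang, and S.~Zhao,
\emph{Two-parameter variational estimates for averages over tori},
arXiv preprint, September 2026.

\bibitem{Stein}
E.~M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
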